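\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

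\begin{document}

\title[Uniform regularity without loss]{Uniform regularity without loss and the sharp inviscid limit for free-boundary Navier--Stokes equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the three-dimensional free-boundary Navier--Stokes equations with surface tension are solvable on a time interval independent of the viscosity $\eps$, in a conormal space containing $H^m\times H^{m+1}$, for every integer $m\ge4$. The solution is bounded in the norm of the data, uniformly in time and in $\eps$. This norm involves no time derivatives, and no compatibility condition is imposed on the initial stress. The inviscid limit holds on every interval on which the Euler solution stays in this space. For Sobolev data the rate in the energy norm is $\eps^{3/4}$, and this rate is exact unless the tangential stress of the Euler flow vanishes identically. The proof rests on an energy that is compatible with the capillary pressure and on a time-weighted smoothing estimate for the boundary vorticity.
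\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a fixed viscosity, solutions of the free-surface problem with surface tension were constructed by Beale \cite{Be} and Tani \cite{Ta}, among others. For the inviscid problem with vorticity we refer to Coutand and Shkoller \cite{CS} and Shatah and Zeng \cite{SZ}. The passage from one problem to the other involves a boundary layer of the form $\sqrt\eps\,U(t,y,z/\sqrt\eps)$. It rules out uniform bounds in the Sobolev spaces in which the Euler equations are usually solved.

Masmoudi and Rousset \cite{MR} obtained uniform bounds in conormal spaces when there is no surface tension. Surface tension was included by Elgindi and Lee \cite{EL} and by Wang and Xin \cite{WX}. The capillary pressure costs half a derivative in the conormal energy estimate, and both papers recover it by differentiating the equations $m$ times in $t$. This requires very regular, compatible data. In all three papers the top-order norm of the normal derivative is controlled only in $L^4$ in time, and the limit is justified on a short interval.

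In this paper we remove these restrictions for a fixed surface tension, and we find the exact rate of convergence.

\subsection{The free-boundary Navier--Stokes equations}
The fluid fills $\Omega_t=\{(y,x_3)\in\R^2\times\R: x_3<h(t,y)\}$, where
\[
\p_tu+u\cdot\nabla u+\nabla p=\eps\Delta u,\qquad \nabla\cdot u=0 .
\]
Put $N=(-\nabla h,1)$, $\nn=N/|N|$, $H(h)=\nabla\cdot(\nabla h/|N|)$ and $Su=\frac12(\nabla u+\nabla u^T)$. On the surface,
\[
\p_th=u\cdot N,\qquad (p-2\eps Su)N=(gh-H(h))N .
\]
Here $g\in\R$ is fixed, and the surface tension coefficient has been made equal to $1$ by rescaling time. For $\eps=0$ these are the Euler equations.

\subsection{Parametrization to a fixed domain}
Let $S=\{(y,z):y\in\R^2,\ z<0\}$ and $\Sigma=\{z=0\}$. We write $|\cdot|_s$ for the norm of $H^s(\R^2)$. Fix an integer $m\ge4$ and a number $M\ge3$, which may be as large as we like. We parametrize all surfaces with $|h|_{m+3/4}\le M$.

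Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and a small $\delta_0=\delta_0(M)$. Take a smooth $\zeta$ on $(-\infty,0]$, supported in $[-1,0]$, with
\[
\zeta(0)=0,\qquad\zeta'(0)=1,\qquad|\zeta|\le\delta_0,\qquad-\delta_0\le\zeta'\le1.
\]
Set
\begin{equation}\label{Phi}
\cH f=\chi(\delta_0z\la D_y\ra)f,\qquad
\Phi=\Phi_h=(y,z+\cH h)+\zeta(z)\,\cH(\nn-e_3).
\end{equation}
The last term makes $\p_z\Phi=\nn$ on $\Sigma$. By Proposition \ref{geom}, $\Phi$ is a diffeomorphism from $S$ onto the fluid domain. Let
\[
A=D\Phi,\quad J=\det A,\quad P=JA^{-1},\quad E=JA^{-1}A^{-T},\quad\nabla^\Phi=A^{-T}\nabla .
\]
Then $\nabla^\Phi\cdot v=J^{-1}\nabla\cdot(Pv)$ and $\Delta^\Phi=J^{-1}\nabla\cdot(E\nabla)$. With $S^\Phi v$ the symmetric part of $\nabla^\Phi v$, the unknowns $v=u\circ\Phi$ and $q=p\circ\Phi$ solve
\begin{equation}\label{NS}
\begin{aligned}
&\p_tv+b\cdot\nabla v+\nabla^\Phi q=\eps\Delta^\Phi v,\quad\nabla^\Phi\cdot v=0,\quad b=A^{-1}(v-\p_t\Phi)&&\text{in }S,\\
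&\p_th=v\cdot N,\qquad(q-2\eps S^\Phi v)N=(gh-H(h))N&&\text{on }\Sigma.
\end{aligned}
\end{equation}

\subsection{Functional framework and notations}
Let $\rho=|z|/(1+|z|)$, $Z_1=\p_1$, $Z_2=\p_2$ and $Z_3=\rho\,\p_z$. The norms of $L^2(S)$ and $L^\infty(S)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and
\[
\|f\|_s=\|\la D_y\ra^sf\|,\qquad\|f\|_{k,co}=\sum_{|\alpha|\le k}\|Z^\alpha f\|,\qquad\|f\|_{k,\infty}=\sum_{|\alpha|\le k}\|Z^\alpha f\|_\infty .
\]
For a function on $S$, $|f|_s$ is the norm of its trace. For a function of time, $f^*(t)$ is its essential supremum on $[0,t]$.

\begin{definition}\label{defX}
Put $\ell(v)=\|\nabla v\|_\infty+\|Z_3\nabla v\|_\infty$, and let $X$ be the space with norm
\[
\|v\|_X=\|v\|+\|\nabla v\|_{m-1,co}+\ell(v).
\]
A \emph{solution} of \eqref{NS} on $[0,T]$ is a pair $(v,h)\in L^\infty(0,T;X\times H^{m+1})$ with $|h|_{m+3/4}\le M$ that satisfies \eqref{NS} for some $q$, with $\p_tv,\ \nabla q,\ \eps\nabla^2v\in L^2((0,T)\times S)$.
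\end{definition}

Since $m\ge4$, we have $H^m(S)\subset X$. Thus $u_0\circ\Phi\in X$ whenever $u_0\in H^m(\Omega_0)$ and $h_0\in H^{m+1}$.

\subsection{Main results}

\begin{theorem}\label{T1}
Let $m\ge4$. Assume that $\nabla^\Phi\cdot v_0=0$, $|h_0|_{m+3/4}\le M-1$ and
\[
\|v_0\|_X+|h_0|_{m+1}\le R .
\]
There are $T>0$ and $C$, depending only on $m,g,M,R$, with the following property. For every $\eps\in[0,1]$, the system \eqref{NS} has exactly one solution on $[0,T]$ with data $(v_0,h_0)$, and
\begin{equation}\label{main}
\sup_{[0,T]}\big(\|v\|_X^2+|h|_{m+1}^2\big)+\eps\int_0^T\big(\|\nabla v\|_m^2+\|\nabla^2v\|^2\big)dt\le C .
\end{equation}
\end{theorem}

The bound \eqref{main} can be iterated, and this gives the limit on the whole lifespan of the Euler flow.

\begin{theorem}\label{T2}
Let $(v,h)$ solve \eqref{NS} with $\eps=0$ on an arbitrary finite interval $[0,T]$, with $|h|_{m+3/4}\le M-2$. Let $(v^\eps_0,h^\eps_0)$ be divergence-free data that are bounded in $X\times H^{m+1}$ and converge to $(v,h)(0)$ in $L^2\times H^1$. Then for small $\eps$ the solution $(v^\eps,h^\eps)$ exists on $[0,T]$ and satisfies \eqref{main} with $C$ independent of $\eps$. The error $\fe_\eps=\|v^\eps-v\|+|h^\eps-h|_1$ satisfies
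\[
\sup_{[0,T]}\fe_\eps\le C\big(\fe_\eps(0)+\eps^{1/2}\big),\qquad\text{and}\qquad
\sup_{[0,T]}\fe_\eps\le C\big(\fe_\eps(0)+\eps^{3/4}\big)\quad\text{if }v(0)\in H^2(S).
\]
Moreover $\|v^\eps-v\|_{2,\infty}+|h^\eps-h|_s\to0$ uniformly on $[0,T]$ for every $s<m+1$.
\end{theorem}

\begin{theorem}\label{T3}
In Theorem \ref{T2}, assume that $v(0)\in H^2(S)$ and that the tangential stress $(S^\Phi v\,\nn)\times\nn$ of the Euler solution is not identically zero on $(0,T)\times\Sigma$. Then there is $c>0$ such that $\|\fe_\eps\|_{L^2(0,T)}\ge c\,\eps^{3/4}$ for all small $\eps$.
\end{theorem}

So no preparation of the data within this class improves the exponent $3/4$.

\subsection{Scheme of the proof}
All uniform estimates are proved for a linear system with given coefficients (Section \ref{S3}). An iteration then produces the solution, so no existence theorem for the nonlinear problem at fixed viscosity is needed.

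\subsubsection{Energy estimate}
We replace $\p_y^m$ by an operator whose principal symbol is a function of the induced metric on the surface. Operators of this kind are used for the inviscid problem in \cite{SZ,ABZ}. Here the operator must act on the whole velocity field, in order to keep the viscous dissipation. We choose its lower-order part so that it commutes with the gradient up to two orders near $\Sigma$. The loss of half a derivative then disappears.

\subsubsection{Normal derivative estimate}
We put a bounded time-dependent weight in the symbol, in the spirit of Alinhac's ghost weight \cite{Al}. For each $t$ this controls
\[
\int_0^t\sqrt{\frac{\eps}{t-s}}\;\|v(s)\|_{m+1/2}^2\,ds .
\]
As in \cite{MR}, the tangential vorticity solves a Dirichlet problem. We test it against an error function of $z/\sqrt{\eps(t-s)}$. The boundary term that appears is exactly the integral above. This replaces the $L^4$ estimate of \cite{MR} by an $L^\infty$ estimate.

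\subsubsection{$L^\infty$ estimate and inviscid limit}
Bernstein's method bounds $\ell(v)$ in terms of conormal norms that converge as $\eps\to0$. Together with an $L^2$ stability estimate, this allows us to follow the Euler solution on its whole interval of existence.

\subsection{Comparison with earlier results}
The theorem of \cite{EL} takes $m\ge6$, $h_0\in H^{3m/2+1}$, a bound on $\sum_{k=0}^m\eps^k\|v_0\|_{H^{m+k}}$, and a compatibility condition. The existence theorem of \cite{WX}, set in a layer with a slip bottom, takes $m\ge13$, data in $H^{2m}\times H^{2m+1}$, and $m$ compatibility conditions. Theorem \ref{T1} applies to all divergence-free data in $H^4\times H^5$. It also bounds $\|\p_zv\|_{m-1,co}$ uniformly in time. For the problem without surface tension, it is remarked in \cite{MR} that such a bound is not expected.

Wu \cite{Wu} derived convergence rates within the framework of \cite{MR,EL,WX}, and showed that a nonzero Euler tangential stress creates a vorticity layer. The exponent $3/4$ is known for the Navier condition on a fixed boundary \cite{IS}. For that problem the conormal regularity has been lowered in \cite{AK}. The splitting of the pressure, the use of normal coordinates, and the unknown $\varsigma$ in Section \ref{S6} go back to \cite{MR}.

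We do not estimate the higher time derivatives and higher $L^\infty$ conormal norms that appear in \cite{EL,WX}. Our constants depend on the surface tension, so we do not recover the uniformity in that parameter which \cite{WX} proves under the Taylor sign condition. The case $m=3$, the smallest integer above the Lipschitz threshold $5/2$, is left open.

\section{Basic Propositions}

Constants $C_M$ depend only on $m,g,M$.

\subsection{Products and paradifferential calculus}
We use the following standard inequalities; see \cite[Section 2]{MR} and \cite{BCD}. For $|\beta|+|\gamma|\le k$,
\begin{equation}\label{moser}
\|Z^\beta f_1\,Z^\gamma f_2\|\ls\|f_1\|_\infty\|f_2\|_{k,co}+\|f_2\|_\infty\|f_1\|_{k,co},
\end{equation}
and the same tame estimate holds for $\|f_1f_2\|_s$, $s\ge0$. Next,
\begin{equation}\label{aniso}
\|f\|_\infty^2\ls\|f\|_{s_1}\|\p_zf\|_{s_2}\quad(s_1+s_2>2),\qquad
\sup_z|f(\cdot,z)|_s^2\ls\|f\|_{s_1}\|\p_zf\|_{s_2}\quad(s_1+s_2=2s).
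\end{equation}
On $\R^2$,
\begin{equation}\label{slice}
|f_1f_2|_0\ls|f_1|_{s_1}|f_2|_{s_2}\qquad(s_1,s_2\ge0,\ s_1+s_2>1).
\end{equation}
Applying \eqref{aniso} to $Z^\alpha v$, $|\alpha|\le2$, with $(s_1,s_2)=(\frac32,1)$, and interpolating, we get
\begin{equation}\label{W2}
\|v\|_{2,\infty}\ls\|v\|^{1/16}\big(\|v\|+\|\nabla v\|_{m-1,co}\big)^{15/16}.
\end{equation}

Let $\Gamma^k_\varrho$ be the class of symbols with $\|\p_\xi^\alpha a(\cdot,\xi)\|_{W^{\varrho,\infty}(\R^2)}\le C_\alpha\la\xi\ra^{k-|\alpha|}$. Let $T_a$ be the paradifferential operator in $y$, normalized so that $T_1=I$; the variables $t,z$ are parameters. We write $O(k)$ for an operator in $y$ that is bounded from $H^{s+k}$ to $H^s$ for all $s$, uniformly in the parameters. We put $\Sym T=\frac12(T+T^*)$. The following facts are in \cite[Chapters 5 and 6]{Me} and \cite[Chapter 2]{BCD}; see also \cite[Section 3]{ABZ}.

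\begin{proposition}\label{para}
\emph{(a)} If $a\in\Gamma^k_0$, then $T_a=O(k)$. If $a\in\Gamma^k_\varrho$, $a'\in\Gamma^{k'}_\varrho$ and $\varrho\in\{1,2\}$, then
\[
T_aT_{a'}=T_{a\sharp a'}+O(k+k'-\varrho),\qquad T_a^*=T_{a^*}+O(k-\varrho).
\]
For $\varrho=1$, $a\sharp a'=aa'$ and $a^*=\bar a^T$. For $\varrho=2$ one adds $-i\p_\xi a\cdot\p_ya'$ and $-i\p_\xi\cdot\p_y\bar a^T$ respectively. The bounds depend on finitely many seminorms.

\emph{(b)} If $c\in W^{1,\infty}$, then $c-T_c$ maps $H^s$ to $H^{s+1}$ for $-1\le s\le0$.

\emph{(c)} For $s>0$,
\begin{gather*}
|(c-T_c)f|_s\ls|f|_{L^\infty}|c|_s,\qquad|(c-T_c)f|_s+|T_fc|_s\ls|f|_0|c|_{s+3/2},\\
|cf-T_cf-T_fc|_{s+2}\ls|f|_{W^{2,\infty}}|c|_s .
\end{gather*}

\emph{(d)} If $\sF$ is smooth, $\sF(0)=0$ and $s>1$, then $w\mapsto\sF(w)-T_{\sF'(w)}w$ maps bounded sets of $H^s$ to bounded sets of $H^{2s-1}$.
\end{proposition}

\subsection{Estimates of $\Phi$}
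Let $\Phi_h'[k]$ be the derivative of $\Phi_h$ with respect to $h$ in the direction $k$. Put
\[
j=|N|,\qquad B=j\,(I+\nabla h\otimes\nabla h)^{-1},\qquad\text{so that}\quad\det B=1.
\]

\begin{proposition}\label{geom}
If $\delta_0$ is small and $|h|_{m+3/4}\le M$, then $\Phi$ is a diffeomorphism from $S$ onto $\{x_3<h\}$, and $J\ge\frac12$. We have
\begin{align*}
\|\Phi-\mathrm{id}\|_{H^{s+1/2}(S)}&\le C_M|h|_s&&(1\le s\le m+1),\\
\|\Phi'_h[k]\|_{H^{s+1/2}(S)}&\le C_M|k|_s&&(-\tfrac12\le s\le m-\tfrac12).
\end{align*}
On $\Sigma$ we have $J=j$, $P^Te_3=N$ and $E=E^0:=\diag(B,j)$.
\end{proposition}

\begin{proof}
On the support of the symbol of $\cH$ we have $|z|\le C_M\la\xi\ra^{-1}$. Hence $\cH$ gains half a derivative and $\zeta\cH$ gains three halves. The bounds follow from this and the product rules in $H^s(\R^2)$.

In the supremum norm, $\p_z\cH h$ and $\zeta\nabla\cH\nn$ are at most $C_M\delta_0$. So are $\cH\nabla h-\nabla h$ and $\cH\nn-\nn$ for $-1\le z\le0$. Therefore $|J-1-\zeta'(j-1)|\le C_M\delta_0$, and $J\ge\frac12$. The map $\Phi$ is at bounded distance from the identity and sends $\Sigma$ bijectively onto the graph. Its degree is thus $1$ below the graph and $0$ above it. Since $J>0$, it is a diffeomorphism. The identities on $\Sigma$ follow from $\p_z\Phi=\nn$.
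\end{proof}

We write $c_0$ for any smooth function of $A$. For $k=1,2$, we write $c_k$ for a sum of such functions multiplied by derivatives of $A$ of total order $k$. With bounds $C_M$,
\begin{equation}\label{ck}
c_0-\mathrm{const}\in H^{m+1/4}(S)\subset W^{2,\infty},\qquad c_1\in W^{1,\infty}\cap H^{m-1},\qquad c_2\in L^\infty\cap H^{m-2}.
\end{equation}
Also $Z^\beta c_0\in L^\infty_zH_y^{m-1/4-|\beta|}$ for $1\le|\beta|\le m-1$. By \eqref{slice}, multiplication by $c_0$ is bounded for $\|\cdot\|_{k,co}$ when $k\le m-1$. It is also bounded for $\|\cdot\|_s$ and $|\cdot|_s$ when $|s|\le m-\frac14$. Korn's inequality in the fluid domain reads
\begin{equation}\label{korn}
\|\nabla v\|^2\le C_M\Big(\int_SJ|S^\Phi v|^2+\|v\|^2\Big).
\end{equation}

\begin{lemma}\label{blem}
Let $\nabla^\Phi\cdot v=0$ and $b=A^{-1}(v-\Phi_h'[v\cdot N])$. Then $b=(v_1,v_2,0)$ on $\Sigma$. With $W=\|v\|_{2,\infty}+\|v\|_{m-1/4}$ we have
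\begin{gather*}
\|b\|_{2,\infty}+\|\p_zb_3\|_{1,\infty}+|v\cdot N|_{m-3/4}\le C_MW,\qquad\ell(b)\le C_M(\ell(v)+W),\\
\|b\|_X+|v\cdot N|_{m-1/2}\le C_M\|v\|_X .
\end{gather*}
\end{lemma}

\begin{proof}
On $\Sigma$, $v-\Phi'_h[v\cdot N]=v-(v\cdot N)e_3=v_1\p_1\Phi+v_2\p_2\Phi$. The field $w=Pv$ satisfies $\p_zw_3=-\p_1w_1-\p_2w_2$, and $w_3=v\cdot N$ on $\Sigma$. By \eqref{aniso}, $|v\cdot N|_{m-3/4}\le C_M\|v\|_{m-1/4}$. Hence $\Phi'_h[v\cdot N]$ is bounded by $C_MW$ in $H^{m-1/4}(S)\subset W^{2,\infty}$. It is bounded by $C_M\|v\|_X$ in $H^m(S)$. Now use $Jb=w-P\Phi_h'[v\cdot N]$, the formula for $\p_zw_3$, \eqref{moser} and \eqref{ck}.
\end{proof}

\section{The linear equations for $(v,h,q)$}\label{S3}

A pair of \emph{coefficients} $(b,\eta)$ consists of a vector field $b(t)$ with $b_3=0$ on $\Sigma$ and a surface $\eta(t)$ with $|\eta|_{m+3/4}\le M$. In the linear problem, $\Phi,A,J,P,E,N,\nn,j,B$ are those of $\eta$. Set
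\[
D_t=\p_t+b\cdot\nabla,\qquad V=(b_1,b_2)|_\Sigma,\qquad\sF(p)=\frac{p}{\sqrt{1+|p|^2}}.
\]
Then $\sF'(\nabla\eta)=B/j^2$. With $\nabla_y^*=-\nabla_y\cdot{}$, put
\[
\cL=\nabla_y^*T_{B/j^2}\nabla_y,\qquad r=g\eta-H(\eta)-\cL\eta,\qquad f=T_V\cdot\nabla\eta+T_{\nabla\eta}\cdot V-V\cdot\nabla\eta .
\]
The linear system is
\begin{equation}\label{L}
\begin{aligned}
&D_tv+\nabla^\Phi q-\eps\Delta^\Phi v=F,\qquad\nabla^\Phi\cdot v=0&&\text{in }S,\\
&\p_th+T_V\cdot\nabla h=T_N\cdot v+f+f_0,\qquad(q-2\eps S^\Phi v)N=(\cL h+r)N&&\text{on }\Sigma.
\end{aligned}
\end{equation}
The forces $F,f_0$, with $\nabla^\Phi\cdot F=0$, are used only in an approximation argument. There we also multiply $f$ and $r$ by a function of $t$ with values in $[0,1]$, which affects no estimate. Solutions of \eqref{L} are understood as in Definition \ref{defX}, with no restriction on the size of $h$. If $F=f_0=0$, $\eta=h$, and $b$ is as in Lemma \ref{blem}, then \eqref{L} is exactly \eqref{NS}.

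We measure the coefficients by
\begin{gather*}
K_0=\|b\|_{2,\infty}+\|\p_zb_3\|_{1,\infty}+|\p_t\eta|_{m-3/4},\qquad K=K_0+\ell(b),\\
\cB=\|b\|_X+\|\p_zb_3\|_{1,\infty}+|\eta|_{m+1}+|\p_t\eta|_{m-1/2}.
\end{gather*}
Note that $K\ls\cB$. We measure the solution by
\[
\cE=\|v\|_X+|h|_{m+1},\qquad\cN=1+\cE+\big(\ell(v)+\|v\|_{2,\infty}\big)\cB .
\]

\begin{proposition}\label{lin}
Let $0<\eps\le1$, $\cB^*(T)<\infty$ and $F=f_0=0$. Let $v_0$ be divergence free for $\eta(0)$, and let $I=\|v_0\|_X+|h_0|_{m+1}<\infty$. Then \eqref{L} has a unique solution on $[0,T]$ with data $(v_0,h_0)$. The following bounds hold with constants independent of $\eps$.
\begin{enumerate}
\item[(i)] $\cE^*(T)\le C_MI+1$ if $T\le T_0$, where $T_0>0$ depends only on $m,g,M$ and upper bounds for $I$ and $\cB^*(T)$.
\item[(ii)] With $C$ depending only on $m,g,M,T,K_0^*(T)$,
\[
\ell(v)^*(t)\le C\Big[I+\|v\|^*_{2,\infty}(t)\Big(1+\int_0^t\ell(b)^*ds\Big)\Big].
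\]
\item[(iii)] With $C$ depending only on $m,g,M,T,I,K^*(T),\|v\|^*_{2,\infty}(T)$,
\[
\cE^*(t)^2+\eps\int_0^t\big(\|\nabla v\|_m^2+\|\nabla^2v\|^2\big)ds\le C\Big(1+\int_0^t\frac{\cB^*(s)^2}{\sqrt{t-s}}\,ds\Big).
\]
\end{enumerate}
\end{proposition}

The proof is completed in Section \ref{S8}. Until then, $\ls$ allows constants that depend on $m,g,M,T$ and $K^*(T)$. By Proposition \ref{para}(c) and (d),
\begin{equation}\label{fr}
|f|_{m+1}\le C_M|V|_{W^{2,\infty}},\qquad|r|_{m+1/2}\le C_M .
\end{equation}
In the physical domain, $D_t$ is the material derivative of the field $\bar u=\p_t\Phi+Ab$. Hence
\begin{equation}\label{ubar}
\p_i^\Phi D_t=D_t\p_i^\Phi+\p_i^\Phi\bar u\cdot\nabla^\Phi,\qquad\|\bar u\|_{W^{1,\infty}}\ls1,\qquad\|\nabla\bar u\|_{m-1,co}\ls\cB .
\end{equation}
Let $\tau^i=A^{-T}e_i$ for $i=1,2$, and $\nu=A^{-T}e_3$. Then $\nabla^\Phi=\sum\tau^i\p_i+\nu\p_z$. On $\Sigma$ we have $\nu=\nn$ and $\tau^i\cdot\nn=0$. The divergence condition gives
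\begin{equation}\label{phi}
\nu\cdot\p_zv=-\sum_{i=1,2}\tau^i\cdot\p_iv,\qquad\varphi:=2\eps\,\nn\cdot S^\Phi v\,\nn|_\Sigma=-2\eps\sum_{i=1,2}\tau^i\cdot\p_iv|_\Sigma .
\end{equation}

Finally, put $d=\nabla\cdot(T_Pv)$. Since $\p_kP_{ki}=0$ and $P_{ki}\p_kv_i=0$, we have $d=(T_{P_{ki}}-P_{ki})\p_kv_i$. By Proposition \ref{para}(c),
\begin{equation}\label{d}
\|d\|_{m+1/2}\ls\|\nabla v\|_\infty|\eta|_{m+1}\ls\cN .
\end{equation}

\section{Pressure Estimates}

\begin{lemma}\label{ell}
Let $\nabla\cdot(E\nabla q)=G_0=\nabla\cdot G_1$ in $S$, with $\nabla q\in L^2$ and $q|_\Sigma=\pi$. For $1\le s\le m$,
\[
\|\nabla q\|_s+\|\nabla^2q\|_{s-1}\le C_M\big(\|G_1\|+\|G_0\|_{s-1}+|\pi|_{s+1/2}\big).
\]
For $s\ge2$ the right side also bounds $\|\nabla q\|_\infty$. If $G_1=0$, then $\|\rho\nabla q\|_{m-1}\le C_M|\pi|_{m-3/2}$.
\end{lemma}

\begin{proof}
The variational estimate gives $\|\nabla q\|\le C_M(\|G_1\|+|\pi|_{1/2})$. Let $\Lambda_s$ be a smooth multiplier in $y$ that vanishes near $\xi=0$ and equals $\la\xi\ra^s$ for $|\xi|\ge1$. Then $q_s=\Lambda_sq$ satisfies $\|q_s\|\le C\|\nabla q\|_{s-1}$ and
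\[
\nabla\cdot(E\nabla q_s)=\Lambda_sG_0-\nabla\cdot([\Lambda_s,E]\nabla q).
\]
For $s\le2$ the commutator is bounded in $L^2$ by $C_M\|\nabla q\|_{s-1}$, because $E\in W^{2,\infty}$. For $2<s\le m$ the Kato--Ponce inequality bounds it by $C_M(\|\nabla q\|_{s-1}+\|\nabla q\|_\infty)$.

Test the equation with $q_s-\cH\Lambda_s\pi$, and remove $\|\nabla q\|_{s-1}$ by interpolation. Then read $\p_z^2q$ from the equation. This proves the case $s\le2$. The case $s=2$ bounds $\|\nabla q\|_\infty$ by \eqref{aniso}, and the cases $s>2$ follow. For the last claim take $s=m-1$ and test with $\rho^2q_s$.
\end{proof}

By \eqref{ubar} and \eqref{phi}, we have $q=q^E+q^H$, where
\begin{align*}
\Delta^\Phi q^E&=-\p_i^\Phi\bar u_l\,\p_l^\Phi v_i=-\nabla^\Phi\cdot(\bar u\cdot\nabla^\Phi v),&q^E|_\Sigma&=r,\\
\Delta^\Phi q^H&=0,&q^H|_\Sigma&=\cL h+\varphi .
\end{align*}

\begin{proposition}\label{press}
Every solution of \eqref{L} with $0\le\eps\le1$ satisfies
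\begin{gather*}
\|\nabla^\Phi q^E\|_m+\|\nabla^2q\|+\|\nabla q^H\|_{m-2}+\|\rho\nabla q^H\|_{m-1}+\|\nabla q\|_\infty+\|\nabla q^H\|_\infty\ls\cN,\\
|\varphi|_{L^\infty}\ls\eps\cE,\qquad|\varphi|_{m-1/2}\ls\eps(\cE+\|\nabla v\|_m),\qquad\|\nabla q^H\|_{m-3/2}\ls\cE+\eps\|\nabla v\|_m .
\end{gather*}
\end{proposition}

\begin{proof}
By \eqref{aniso}, $|v|_{m-1/2}\ls\cE$ and $|v|_{m+1/2}\ls\cE+\|\nabla v\|_m$. With \eqref{phi}, this gives the bounds on $\varphi$, and also $|\varphi|_{m-3/2}\ls\cE$. By \eqref{moser} and \eqref{ubar}, the source for $q^E$ is bounded by $\cN$ in $\|\cdot\|_{m-1}$. Apply Lemma \ref{ell} to $q^E$ with $s=m$, using \eqref{fr}. Apply it to $q^H$ with $s=m-2$ and $s=m-\frac32$.
\end{proof}

\section{Energy Estimate}\label{S5}

In Sections \ref{S5}--\ref{S7} we take $0<\eps\le1$ and smooth coefficients. We consider a solution of \eqref{L} with $v,\nabla q,h\in C^\infty([0,T];H^\infty)$ that vanishes near $t=0$. The role of the data is played by
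\[
I=\int_0^T\big(\|F\|_X+|f_0|_{m+1}\big)dt .
\]
Fix $t\in(0,T]$, and let $s\in[0,t)$ be the running time. Put
\[
\kappa=\sqrt{\eps(t-s)},\qquad\cR(t)=C_M\,I\,\cE^*(t)+C\int_0^t\Big(1+\frac\eps\kappa\Big)\cN^2\,ds .
\]
The constants in $\cR$ may change from line to line, and $C$ may depend on $K^*(T)$.

\begin{proposition}\label{energy}
We have
\[
\|v(t)\|_m^2+|h(t)|_{m+1}^2+\int_0^t\Big(\eps\|\nabla v\|_m^2+\frac\eps\kappa\|v\|_{m+1/2}^2\Big)ds\le\cR(t).
\]
\end{proposition}

\subsection{The multipliers}
Let $\lambda=(1+j^{-1}B\xi\cdot\xi)^{1/2}$. Let $\mu=\mu(\lambda)$ be real, with $|\mu^{(k)}(\lambda)|\le C_k\lambda^{2m-k}$. Define
\begin{gather*}
L=\nabla_y^*T_B\nabla_y,\qquad\bK=\Sym T_{\mu/(j\lambda^2)},\qquad\bM=\bK L,\\
\bG=\diag\Big(T_B\nabla_y\bK\nabla_y^*T_B+\nabla_y^\perp\bK(\nabla_y^\perp)^*,\ T_j\bM\Big)+T_{\mu(E-E^0)},\\
\bQ=\Sym\big(T_{A^T}^*\,\bG\,T_{A^T}\big),\qquad\bP=\Sym(\bM\cL).
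\end{gather*}
These operators depend linearly on $\mu$.

\begin{lemma}\label{mult}
\emph{(a)} We have $\bM=T_\mu+O(2m-1)$, $\bQ=T_{J\mu}+O(2m-1)$ and $\bP=T_{\mu\lambda^2/j}+O(2m+1)$. If the function $\mu(\cdot)$ is held fixed, the first derivatives of $\bQ$ in $t,y,z$ are $O(2m)$, and $\p_t\bP=O(2m+2)$.

\emph{(b)} $\bP=\bM\cL+O(2m)$.

\emph{(c)} For scalar $q$,
\[
\bQ\,T_{A^{-T}}\nabla q=T_P^*\nabla\bM q+O(2m-2)\nabla q+\rho\,O(2m-1)\nabla q .
\]
\end{lemma}

\begin{proof}
Since $\det B=1$, we have $B\xi\otimes B\xi+\xi^\perp\otimes\xi^\perp=(B\xi\cdot\xi)B$. So the principal symbol of $\bG$ is $\mu E$. Also $AEA^T=JI$. Part (a) follows, because $A$ is Lipschitz in $(t,y,z)$.

The operators $T_j,\bK,L,\cL$ are symmetric up to terms two orders lower. Their symbols consist of a principal part of regularity $W^{2,\infty}$ and a subprincipal part of regularity $W^{1,\infty}$. The principal parts are $j$, $\mu/(j\lambda^2)$, $j\lambda^2$ and $\lambda^2/j$. For three such operators,
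\[
A_1A_2A_3-A_3A_2A_1=[A_1,A_2]A_3+A_2[A_1,A_3]+[A_2,A_3]A_1 .
\]
By Proposition \ref{para}(a), up to terms two orders lower than the product, this has symbol $-i$ times
\[
\{a_1,a_2\}a_3+\{a_1,a_3\}a_2+\{a_2,a_3\}a_1 .
\]
Suppose that $a_k=j^{n_k}\phi_k(\lambda)$. The expression is linear in each $\phi_k$, and for positive $\phi_k$ it equals
\[
a_1a_2a_3\big\{(n_2+n_3)\log\phi_1+(n_3-n_1)\log\phi_2-(n_1+n_2)\log\phi_3,\ \log j\big\}.
\]
So it vanishes when $(n_1,n_2,n_3)=\pm(1,-1,1)$. Taking the triple $(\bK,L,\cL)$ gives (b). Taking $(T_j,\bK,L)$ shows that $T_j\bM$ is symmetric up to $O(2m-2)$.

The $W^{1,\infty}_y$ norm of $E-E^0$ is at most $C_M\rho$. Therefore
\[
\bG-\bG^*=O(2m-2)+\rho\,O(2m-1).
\]
The diagonal part of $\bG$ sends $\nabla q$ exactly to $T_{E^0}\nabla\bM q$. Indeed $(\nabla_y^\perp)^*\nabla_y=0$, and $\bM$ does not depend on $z$. The other part satisfies
\[
T_{\mu(E-E^0)}\nabla q=T_{E-E^0}\nabla\bM q+\rho\,O(2m-1)\nabla q .
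\]
Finally, $T_{A^T}T_{A^{-T}}=I+O(-2)$, and $T_{A^T}^*T_E=T_P^*+O(-2)$ because $AE=P^T$. This proves (c).
\end{proof}

\subsection{Proof of Proposition \ref{energy}}
For a small $\theta\in(0,1]$ take
\[
\mu=\lambda^{2m}\big(1+\theta(1-e^{-\kappa\lambda})\big).
\]
The symbol bounds for $\mu$ and $\sqrt\mu$ are uniform in $\kappa\ge0$ and $\theta$. Lemma \ref{mult}(a) gives
\begin{equation}\label{sq}
\bQ=T_{\sqrt\mu}^*T_JT_{\sqrt\mu}+O(2m-1),
\end{equation}
and a similar formula for $\bP$. If $C_1=C_1(M)$ is large, then
\[
\mathcal Y=\la\bQ v,v\ra+\la\bP h,h\ra_\Sigma+C_1\Big(\int_SJ|v|^2+|h|_0^2\Big)
\]
is equivalent to $\|v\|_m^2+|h|_{m+1}^2$, with constants $C_M$.

We compute $\frac12\mathcal Y'$. Write $\simeq$ for equality up to a term bounded by $C(\cN^2+\eps\cN\|\nabla v\|_m)$. The forces contribute at most $C_M(\|F\|_X+|f_0|_{m+1})\cE$. The rest of the derivative of the $L^2$ terms is $\simeq0$, after integrating the viscous term by parts. The contributions of $q^E$, of $f$, and of the time dependence of $\eta$ in $\bQ$ and $\bP$ are also $\simeq0$. Let $u=T_{\sqrt\mu}v$.

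\smallskip
\noindent\textbf{1) Transport terms.}
By Proposition \ref{para},
\[
\|T_{\sqrt\mu}(b\cdot\nabla v)-b\cdot\nabla u\|\ls\|\nabla v\|_{m-1}+\|v\|_m+\|\nabla v\|_\infty\|b\|_m\ls\cN .
\]
Also $\|b\cdot\nabla v\|_{m-1}\ls\cN$. By \eqref{sq} and Proposition \ref{para}(b),
\[
\la b\cdot\nabla v,\bQ v\ra\simeq\int_SJ(b\cdot\nabla u)\cdot u\simeq0,
\]
because $b_3=0$ on $\Sigma$. The symmetric part of $\bP\,T_V\cdot\nabla$ is $O(2m+2)$. So $\la\bP h,T_V\cdot\nabla h\ra_\Sigma\simeq0$.

\smallskip
\noindent\textbf{2) The harmonic pressure.}
We have $\|(A^{-T}-T_{A^{-T}})\nabla q^H\|_m\ls\|\nabla q^H\|_\infty$. Lemma \ref{mult}(c) and Proposition \ref{press} then give
\[
\la\nabla^\Phi q^H,\bQ v\ra\simeq\la\nabla\bM q^H,T_Pv\ra=\la\bM(\cL h+\varphi),T_N\cdot v\ra_\Sigma-\la\bM q^H,d\ra .
\]
The last term is bounded by $C\|\nabla q^H\|_{m-3/2}\|d\|_{m+1/2}$, so it is $\simeq0$ by \eqref{d}. The kinematic equation contributes $\la\bP h,T_N\cdot v\ra_\Sigma$. By Lemma \ref{mult}(b),
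\[
|\la(\bP-\bM\cL)h,T_N\cdot v\ra_\Sigma|\ls|h|_{m+1}|v|_{m-1}\ls\cN^2 .
\]
So the capillary terms cancel, and only $-\la\bM\varphi,T_N\cdot v\ra_\Sigma$ remains.

\smallskip
\noindent\textbf{3) The viscous term.}
On $\Sigma$ we have $2\eps S^\Phi v\,N=\varphi N$. Hence
\[
\la\eps\Delta^\Phi v,\bQ v\ra=\la\varphi\nn,\bQ v\ra_\Sigma-2\eps\big\la S^\Phi v\,P^T,\nabla(J^{-1}\bQ v)\big\ra .
\]
In the boundary term, replacing $\varphi\nn$ by $T_\nn\varphi$ costs $|\varphi|_{L^\infty}|v|_{m+1/2}$. Replacing $T_\nn^*\bQ$ by $\bM^*T_N$ costs $|\varphi|_{m-1/2}|v|_{m-1/2}$. Both costs are $\simeq0$. So this term cancels what remained in 2).

In the interior term, the parts in which $\nabla$ falls on $J^{-1}$ or on the coefficients of $\bQ$ are bounded by $C\eps\cN\|v\|_{m+1}$. The remaining part is $-2\eps\la S^\Phi v\,A^{-T},\bQ\nabla v\ra$. Write $S^\Phi v\,A^{-T}=c_0\nabla v$, and replace $c_0$ by $T_{c_0}$. Use \eqref{sq}, commute $T_{\sqrt\mu}$ with $T_{c_0}$ and $\nabla$, and return to ordinary products. By Proposition \ref{para}, each step costs at most $C\eps\cN(\cN+\|\nabla v\|_m)$. The result is $-2\eps\int J|S^\Phi u|^2$. By \eqref{korn} and the ellipticity of $\sqrt\mu$, it is at most
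\[
-c\,\eps\|\nabla v\|_m^2+C\cN^2,
\]
where $c>0$ depends on $M$ but not on $\theta$.

\smallskip
\noindent\textbf{4) The weight.}
We have $\kappa'=-\eps/(2\kappa)$ and
\[
\p_\kappa\mu=\theta\lambda^{2m+1}e^{-\kappa\lambda}=\theta\lambda^{2m+1}-\theta\kappa\,\lambda^{2m+2}\,\frac{1-e^{-\kappa\lambda}}{\kappa\lambda}.
\]
The first expression is the square of a symbol of order $m+\frac12$, uniformly in $\kappa$. Hence $\la\p_\kappa\bP h,h\ra_\Sigma\ge-C_M|h|_{m+1}^2$. In the second expression, the last fraction is a symbol of order $0$, uniformly in $\kappa$. Hence
\[
\kappa'\la\p_\kappa\bQ v,v\ra\le-c\,\theta\,\frac\eps\kappa\|v\|_{m+1/2}^2+C_M\frac\eps\kappa\|v\|_m^2+C_M\theta\eps\|v\|_{m+1}^2 .
\]
Fix $\theta=\theta(M)$ so small that the last term is absorbed by the dissipation in 3). Young's inequality gives
\[
\mathcal Y'+c\,\eps\|\nabla v\|_m^2+c\,\frac\eps\kappa\|v\|_{m+1/2}^2\le C\Big(1+\frac\eps\kappa\Big)\cN^2+C_M\big(\|F\|_X+|f_0|_{m+1}\big)\cE .
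\]
Integration over $[0,t]$ finishes the proof.\qed

\section{Normal derivative estimate}\label{S6}

Let $\omega=\nabla^\Phi\times v$ and $\varpi=\omega\times\nu$. By \eqref{ubar},
\begin{equation}\label{vort}
D_t\omega-\eps\Delta^\Phi\omega=f_\omega+\nabla^\Phi\times F,\qquad f_\omega=-\sum_i\nabla^\Phi\bar u_i\times\p_i^\Phi v .
\end{equation}

\begin{lemma}\label{equiv}
We have $\p_zv=c_0\varpi+c_0\nabla_yv$, and
\[
\|\nabla v\|_{m-1,co}\le C_M\big(\|\varpi\|_{m-1,co}+\|v\|_m\big),\qquad|\varpi|_{m-1}\le C_M\|v\|_{m+1/2}+C\cN .
\]
\end{lemma}

\begin{proof}
The first identity follows from $\omega=\sum\tau^i\times\p_iv+\nu\times\p_zv$ and \eqref{phi}. Let $n_k$ be the sum of $\|Z^\alpha\nabla v\|$ over $|\alpha|\le m-1$ with $\alpha_3\le k$, and let $n_{-1}=0$. If $\alpha_3\ge1$, then $Z^\alpha\nabla_yv$ is a conormal derivative of $\p_zv$ with one factor $Z_3$ fewer. So the identity and \eqref{slice} give
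\[
n_k\le C_M\big(\|\varpi\|_{m-1,co}+\|v\|_m+n_{k-1}\big).
\]
This proves the first inequality.

On $\Sigma$ the tangential stress vanishes, so the tangential part of $\p_zv$ is $-\sum(\nn\cdot\p_iv)\tau^i$. Hence
\begin{equation}\label{bdry}
\varpi=-2\sum_{i=1,2}(\nn\cdot\p_iv)\,\tau^i\qquad\text{on }\Sigma .
\end{equation}
By Proposition \ref{para}, $|N\cdot\p_iv-\p_i(T_N\cdot v)|_{m-1}\ls\cN$. The function $T_N\cdot v$ is the trace of $(T_Pv)_3$, and $\p_z(T_Pv)_3=d-\sum_{i=1,2}\p_i(T_Pv)_i$. Therefore \eqref{aniso} and \eqref{d} give $|T_N\cdot v|_m\le C_M\|v\|_{m+1/2}+C\cN$.
\end{proof}

\begin{proposition}\label{normal}
We have $\displaystyle\|\nabla v(t)\|_{m-1,co}^2+\eps\int_0^t\|\nabla^2v\|^2ds\le\cR(t)$.
\end{proposition}

\begin{proof}
Let $a=E/J$. On $\Sigma$ we have $a^{3l}=\delta^{3l}$. We use $\Delta^\Phi=\nabla\cdot a\nabla+c_1\cdot\nabla$ and $c_1\cdot\nabla\omega=\nabla\cdot(c_1\omega)+c_2\omega$. Then \eqref{vort} becomes
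\[
D_t\varpi-\eps\nabla\cdot(a\nabla\varpi)=G_0+\eps\nabla\cdot G_1+\eps G_2,
\]
where $G_0=(f_\omega+\nabla^\Phi\times F)\times\nu+\omega\times D_t\nu$, $G_1=c_1\omega$ and $G_2=c_2\omega$. By \eqref{moser} and \eqref{ck},
\[
\|G_0\|_{m-1,co}\le C\cN+C_M\|F\|_X,\qquad\|G_1\|_{m-1,co}+\|G_2\|_{m-2,co}\ls\cN .
\]

\smallskip
\noindent\textbf{1) The weight.}
Let $a_0=a_0(M)>0$ be a lower bound for $a^{33}$, and put
\[
\Psi(x)=\int_0^xe^{-\sigma^2/(4a_0)}d\sigma,\qquad\psi(s,z)=\Psi(|z|/\kappa).
\]
Then $\psi=0$ on $\Sigma$, $|\p_z\psi|\le1/\kappa$ and $|z\p_z\psi|\le\psi$. At $x=|z|/\kappa$,
\[
\p_s\psi+\eps a^{33}\p_z^2\psi=\frac{1}{t-s}\Big(\frac x2\Psi'+a^{33}\Psi''\Big)\le0 .
\]
Since $|b_3|\ls|z|$, we get $\p_s\psi+\nabla\cdot(b\psi)+\eps\nabla\cdot(a\nabla\psi)\le C(1+\eps/\kappa)$.

For $|\alpha|\le m-1$ let $\varpi_\alpha=Z^\alpha\varpi$ and $D_\alpha=\eps\int\psi|\nabla\varpi_\alpha|^2$. Put $\mathcal C_\alpha=(D_t-\eps\nabla\cdot a\nabla)\varpi_\alpha$. Testing with $\psi\varpi_\alpha$ gives
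\begin{equation}\label{we}
\frac d{ds}\int_S\psi|\varpi_\alpha|^2+cD_\alpha\le\frac\eps\kappa|\varpi_\alpha|_0^2+C\Big(1+\frac\eps\kappa\Big)\cN^2+2\int_S\psi\,\varpi_\alpha\cdot\mathcal C_\alpha .
\end{equation}

\smallskip
\noindent\textbf{2) Sources and transport commutator.}
The term $Z^\alpha G_0$ is bounded directly. In $\eps Z^\alpha\nabla\cdot G_1$ we integrate the divergence by parts. In $\eps Z^\alpha G_2$ we integrate one $Z$ by parts when $|\alpha|=m-1$. There are no boundary terms, since $\psi=0$ on $\Sigma$. These two terms contribute at most $C\cN D_\alpha^{1/2}+C(1+\eps/\kappa)\cN^2$.

Write $b\cdot\nabla=b_1Z_1+b_2Z_2+\hat bZ_3$, where $\hat b=b_3/\rho$. Since $b_3=0$ on $\Sigma$, we have $\|\hat b\|_{1,\infty}\ls K_0$, and Hardy's inequality gives $\|\hat b\|_{m-1,co}\ls\cB$. Apply \eqref{moser} to the pairs $(Zb_i,\varpi)$ with $k=m-1$, and to $(Z\hat b,Z_3\varpi)$ with $k=m-2$. This gives
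\[
\|[Z^\alpha,b\cdot\nabla]\varpi\|\ls\cE+\ell(v)\cB\ls\cN .
\]

\smallskip
\noindent\textbf{3) Viscous commutator.}
We have $[Z^\alpha,\nabla\cdot a\nabla]\varpi=\nabla\cdot R+R'$. Here $R$ and $R'$ are sums of terms $Z^\beta a\,Z^\gamma\nabla\varpi$, with bounded coefficients depending on $z$, where $|\beta|+|\gamma|\le|\alpha|$ and $|\gamma|<|\alpha|$. Put
\[
\Xi(z)=\sum_{|\gamma|<|\alpha|}|\nabla\varpi_\gamma(\cdot,z)|_0,\qquad D_<=\sum_{|\gamma|<|\alpha|}D_\gamma .
\]
Fix $z$ and let $|\beta|\ge1$. Then $Z^\beta a$ is bounded in $H^{m-1/4-|\beta|}_y$, and $Z^\gamma\nabla\varpi$ is bounded by $\Xi(z)$ in $H_y^{|\beta|-1}$. Terms with $\beta=0$ are immediate. By \eqref{slice},
\[
|R(z)|_0+|R'(z)|_0\le C_M\Xi(z).
\]
After integration by parts, all contributions are at most $C_MD_<^{1/2}(D_\alpha^{1/2}+\cN)$, except
\[
\eps\int_S|R_3|\,|\p_z\psi|\,|\varpi_\alpha| .
\]
If $\alpha_3\ge1$, then $|\p_z\psi||\varpi_\alpha|\le\psi|\p_z\varpi_{\alpha-e_3}|$, and this integral is at most $C_MD_<$.

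If $\alpha_3=0$, then $R_3=[\p_y^\alpha,a^{3l}-\delta^{3l}]\p_l\varpi$. The function $a^{3l}-\delta^{3l}$ vanishes on $\Sigma$, and its $z$ derivative lies in $L^2_zH_y^{m-3/4}$. So its $H_y^{m-3/4}$ norm is at most $C_M|z|^{1/2}$, and \eqref{slice} gives $|R_3(z)|_0\le C_M|z|^{1/2}\Xi(z)$. Since $|z||\p_z\psi|^2\le\psi/\kappa$, the integral is at most $C_MD_<^{1/2}(\eps/\kappa)^{1/2}\cN$.

\smallskip
\noindent\textbf{4) Conclusion for $\varpi$.}
By Young's inequality and Lemma \ref{equiv}, \eqref{we} becomes
\[
\frac d{ds}\int_S\psi|\varpi_\alpha|^2+cD_\alpha\le C_M\frac\eps\kappa\|v\|_{m+1/2}^2+C_MD_<+C\Big(1+\frac\eps\kappa\Big)\cN^2+C_M\|F\|_X\cE .
\]
By Proposition \ref{energy}, the integral of the first term on the right is at most $\cR(t)$. As $s\to t$, $\psi$ tends to the positive constant $\Psi(\infty)$. Induction on $|\alpha|$ gives $\|\varpi(t)\|_{m-1,co}^2\le\cR(t)$. Lemma \ref{equiv} then bounds $\|\nabla v(t)\|_{m-1,co}$.

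\smallskip
\noindent\textbf{5) Second derivatives.}
The field $\varsigma=(S^\Phi v\,\nu)\times\nu$ vanishes on $\Sigma$. As before, $\p_zv=c_0\varsigma+c_0\nabla_yv$, so $\|\nabla^2v\|\le C_M(\|\nabla\varsigma\|+\cE)$. Applying $S^\Phi$ to \eqref{L} and using Proposition \ref{press}, we get
\[
\|(D_t-\eps\Delta^\Phi)\varsigma\|\le C\cN+C_M\eps\|\nabla^2v\|+C_M\|F\|_X .
\]
Testing with $J\varsigma$ gives $\eps\int_0^t\|\nabla^2v\|^2ds\le\cR(t)$.
\end{proof}

\section{$L^\infty$ type estimate}\label{S7}

\begin{proposition}\label{sup}
With $C_0$ depending only on $m,g,M,K_0^*(T)$,
\[
\ell(v(t))\le C_M\big(I+\|v\|_{2,\infty}^*(t)\big)+C_0\int_0^t\Big(\ell(v)+(1+\ell(b))\|v\|_{2,\infty}\Big)ds .
\]
\end{proposition}

\begin{proof}
Let $Q=\rho^2|\nabla\omega|^2+\Lambda|\omega|^2$, with $\Lambda=\Lambda(M)$ large. By Lemma \ref{equiv},
\[
\ell(v)\le C_M\big(\|Q\|_\infty^{1/2}+\|v\|_{2,\infty}\big),\qquad\|Q\|_\infty^{1/2}\le C_M\big(\ell(v)+\|v\|_{2,\infty}\big).
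\]
On $\Sigma$, \eqref{bdry} gives $Q^{1/2}\le C_M\|v\|_{2,\infty}$.

We compute $(D_t-\eps\Delta^\Phi)Q$ from \eqref{vort} and its gradient. The coefficients of $\Delta^\Phi$ are Lipschitz. So the terms containing $\eps$ add up to at most
\[
\eps\Big(-c\rho^2|\nabla^2\omega|^2-c\Lambda|\nabla\omega|^2+C_M\rho|\nabla^2\omega||\nabla\omega|+C_M|\nabla\omega|^2\Big),
\]
which is nonpositive for large $\Lambda$. Therefore
\[
(D_t-\eps\Delta^\Phi)Q\le C_MQ^{1/2}\Big(\|F\|_X+|f_\omega|+\rho|\nabla f_\omega|+\rho\sum_k|\p_kb\cdot\nabla\omega|+|b_3||\nabla\omega|\Big).
\]
We claim that the last four terms are at most $C_0(\ell(v)+(1+\ell(b))\|v\|_{2,\infty})$.

The only derivatives of $b$ not bounded by $K_0$ are $\p_zb_1$ and $\p_zb_2$. They multiply $\rho\nabla_y\omega$, which is at most $C_M\|v\|_{2,\infty}$. Also $|b_3|\le CK_0\rho$. This treats the last two terms.

Next,
\[
f_\omega=-(\nu\cdot\p_z\bar u)\,\nu\times\p_zv+c_0\nabla_y\bar u\,\nabla v+c_0\p_z\bar u\,\nabla_yv,\qquad
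\nu\cdot\p_z\bar u=\p_zb_3+\nu\cdot(\p_z\p_t\Phi+\p_zA\,b).
\]
Consider the norm $\|G\|_\infty+\|\rho\nabla G\|_\infty$, which is an algebra norm. It is at most $C_0$ for $\nu\cdot\p_z\bar u$ and $\nabla_y\bar u$, and at most $C_0(1+\ell(b))$ for $\p_z\bar u$. It is at most $C\|v\|_{2,\infty}$ for $\nabla_yv$, and at most $C(\ell(v)+\|v\|_{2,\infty})$ for $\nabla v$. This proves the claim, and the maximum principle finishes the proof.
\end{proof}

\section{Uniform Regularity and Local Existence}\label{S8}

This section uses the difference estimate of Section \ref{S9}, whose proof depends only on Sections 2--4.

\subsection{The linear problem}

\begin{lemma}\label{smooth}
Let $\eps>0$, and let the coefficients and sources in \eqref{L} belong to $C^\infty([0,T];H^\infty)$. If the sources $F,f_0,f,r$ vanish near $t=0$, there is a solution with $v,\nabla q,h\in C^\infty([0,T];H^\infty)$ that vanishes near $t=0$.
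\end{lemma}

\begin{proof}
The field $w=Pv$ lies in the fixed space $\mathcal V=\{w\in H^1(S):\nabla\cdot w=0\}$. The system says that, for all $w'\in\mathcal V$,
\begin{gather*}
\int_SJ(D_tv-F)\cdot P^{-1}w'+2\eps\int_SJ\,S^\Phi v:S^\Phi(P^{-1}w')+\la\cL h+r,w_3'\ra_\Sigma=0,\\
\p_th+T_V\cdot\nabla h=w_3+(T_N-N)\cdot v+f+f_0 .
\end{gather*}
The operator $T_N-N$ is smoothing. Let $\Pi$ be a smooth symmetric frequency cutoff in $y$. Replace $w_3'$, $w_3$ and $T_V\cdot\nabla$ by $\Pi w_3'$, $\Pi w_3$ and $\Pi T_V\cdot\nabla\Pi$. By \eqref{korn}, we obtain a coercive parabolic problem in $\mathcal V$, coupled by bounded operators to an ordinary differential equation in $H^1(\R^2)$. Lions' theorem \cite[Chapter 3]{LM} gives a solution. Difference quotients show that it is smooth in $(t,y)$.

Apply $\p^\alpha=\p_{t,y}^\alpha$ with $|\alpha|=k$, and test the two equations with $\p^\alpha w$ and $(\Sym\cL+C)\p^\alpha h$. The leading coupling terms cancel. Put $Y_k=1+\sum_{|\beta|\le k}(\|\p^\beta w\|^2+|\p^\beta h|_1^2)$. All remaining terms are bounded, independently of $\Pi$, by a constant times
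\[
Y_k+Y_k^{1/2}\sum_{|\beta|\le k}\|\nabla\p^\beta w\|+\|\nabla\p^\alpha w\|\sum_{|\beta|<k}\|\nabla\p^\beta w\| .
\]
The dissipation, Gronwall's lemma and induction on $k$ give bounds independent of $\Pi$. We then remove the cutoff.

De Rham's theorem gives $q$, and Ne\v cas' inequality puts all $(t,y)$ derivatives of $\nabla_yq$ in $L^2$. The divergence condition determines $\nu\cdot\p_zv$. The normal and tangential components of the momentum equation then determine $\p_zq$ and the rest of $\p_z^2v$. Repeating this gives all normal derivatives.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
\textbf{1) Smooth solutions.} Combine Propositions \ref{energy}, \ref{normal} and \ref{sup} with \eqref{W2}, and absorb $I\cE^*$ by Young's inequality. The solutions of Section \ref{S5} then satisfy
\begin{equation}\label{apriori}
\cE^*(t)^2+\eps\int_0^t\big(\|\nabla v\|_m^2+\|\nabla^2v\|^2\big)ds\le C_MI^2+C\int_0^t\frac{\cN^*(s)^2}{\sqrt{t-s}}\,ds .
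\end{equation}
Here we used that the right side is nondecreasing in $t$. We have $\cN\le C(1+\cB)(1+\cE)$. Gronwall's lemma for the kernel $(t-s)^{-1/2}$ therefore bounds the left side on all of $[0,T]$, and gives (i). Proposition \ref{sup} gives (ii). Inserting (ii) in $\cN$ and using \eqref{apriori} again gives (iii).

\textbf{2) Approximation.} Let $G_\tau$ be convolution with a mollifier supported in $\{|y|<\tau,\ \tau<z<2\tau\}$. For $\sigma>0$, the ratio $\rho(z)/\rho(z-\sigma)$ and its $Z_3$ derivatives are uniformly bounded. So $G_\tau$ is uniformly bounded in all our norms, and it commutes with $\nabla$.

Extend $(b,\eta)$ by $(0,\eta(0))$ for $t<0$. Let $\eta^\tau$ be the mollification of $\eta$ in $y$, and let
\[
b^\tau=G_\tau b-e_3\,\cH\big((G_\tau b)_3|_\Sigma\big).
\]
Mollify both in time, using only past values. The correction in $b^\tau$ is bounded by $C_M\cB^*$ in $H^m(S)$. Its trace tends to zero in $L^2$, so it tends to zero in $H^{m-1/4}(S)\subset W^{2,\infty}$. Thus $K_0^*$, $\ell(b)^*$ and $\cB^*$ increase by at most a factor $C_M$, up to $o(1)$.

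Let $\Theta_\tau(t)$ increase smoothly from $0$ to $1$ inside $(0,\tau)$. Apply Lemma \ref{smooth} with coefficients $(b^\tau,\eta^\tau)$, with their $f$ and $r$ multiplied by $\Theta_\tau$, and with
\[
F=\Theta_\tau'\,(P^\tau)^{-1}G_\tau(P(0)v_0),\qquad f_0=\Theta_\tau'\,h_0^\tau .
\]
Here $h_0^\tau$ is a mollification of $h_0$. The $L^1_t(X\times H^{m+1})$ norm of these forces is at most $C_MI$. By 1) and Proposition \ref{press}, the solutions $(v^\tau,h^\tau)$ are bounded in $L^\infty_t(X\times H^{m+1})$. The functions $\nabla^2v^\tau$, $\nabla q^\tau$, $\p_tv^\tau-F$ and $\p_th^\tau-f_0$ are bounded in space-time $L^2$. A weak limit $(v,h)$ therefore solves \eqref{L} with data $(v_0,h_0)$. It is unique by Proposition \ref{diff}(b).

\textbf{3) Passing to the limit in the bounds.} The pair $\Theta_\tau(v,h)$ solves \eqref{L} with zero data, forces $\Theta'_\tau(v,h)$, and $f,r$ multiplied by $\Theta_\tau$. Since $(v,h)\in C_t(L^2\times H^1)$, these forces differ from those in 2) by $o(1)$ in $L^1_t(L^2\times H^1)$. Proposition \ref{diff}(b) gives $v^\tau-\Theta_\tau v\to0$ in $L^\infty_tL^2$. By \eqref{W2}, $\limsup\|v^\tau\|^*_{2,\infty}(t)\le\|v\|^*_{2,\infty}(t)$. So (i)--(iii) pass to the limit by lower semicontinuity.
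\end{proof}

\subsection{Proof of existence in Theorem \ref{T1} for $\eps>0$}
Start with $(b^0,\eta^0)=(0,h_0)$. Let $(v^{k+1},h^{k+1})$ solve \eqref{L} with coefficients $(b^k,\eta^k)$ and data $(v_0,h_0)$. Set $\eta^{k+1}=h^{k+1}$. Define $b^{k+1}$ from $v^{k+1}$ by Lemma \ref{blem}, in the geometry of $\eta^k$.

Let $R_1=C_MR+1$, as in Proposition \ref{lin}(i). Suppose that $\cE\le R_1$ up to step $k+1$. Lemma \ref{blem}, the kinematic equation and \eqref{fr} give $\cB\le R_2=R_2(M,R)$ for $(b^{k+1},\eta^{k+1})$. Interpolation between $H^{m-1/2}$ and $H^{m+1}$ gives $|\eta^{k+1}(t)-h_0|_{m+3/4}\le C(R_2)t^{1/6}$. Choose $T$ so that this is at most $1$ and Proposition \ref{lin}(i) applies. Then $T$ does not depend on $\eps$, and the bounds hold for all $k$.

Let $Y_k$ and $U_k$ be the quantities of Proposition \ref{diff}(b) for the iterates $k+1$ and $k$. The corresponding differences of coefficients satisfy
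\[
\|\delta b\|+|\delta V|_0+|\delta\eta|_1\le C\big(|U_{k-1}|_0+Y_{k-1}^{1/2}+Y_{k-2}^{1/2}\big).
\]
Since $|U|_0^2\le C\|U\|\|U\|_{H^1}$, we get for $k\ge3$
\[
Y_k'+c\eps\|U_k\|_{H^1}^2\le\frac{c\eps}4\|U_{k-1}\|_{H^1}^2+C_\eps(Y_k+Y_{k-1}+Y_{k-2}),\qquad Y_k(0)=0 .
\]
For large $\Lambda$, the numbers $a_k=\int_0^Te^{-\Lambda t}\big((\Lambda-C_\eps)Y_k+c\eps\|U_k\|^2_{H^1}\big)dt$ satisfy $a_k\le\frac14(a_{k-1}+a_{k-2})$. So $a_k$, and then $\sup Y_k$, decay geometrically. The iterates converge in $C([0,T];L^2\times H^1)$. The limit solves \eqref{L} with $\eta=h$ and $b$ as in Lemma \ref{blem}, so it solves \eqref{NS}. The bound \eqref{main} follows from (i) and (iii).\qed

\begin{proposition}\label{cont}
Let $(v,h)$ solve \eqref{NS} on $[0,T']$, with $0<\eps\le1$, $T'\le T$ and $\|v_0\|_X+|h_0|_{m+1}\le R$. Assume that $\|v\|_{2,\infty}+\|v\|_{m-1/4}\le K_1$ on $[0,T']$. Then \eqref{main} holds on $[0,T']$, with $C$ depending only on $m,g,M,R,T,K_1$.
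\end{proposition}

\begin{proof}
The solution solves \eqref{L} with its own coefficients. By Lemma \ref{blem},
\[
K_0\le C_MK_1,\qquad\ell(b)\le C_M(\ell(v)+K_1),\qquad\cB\le C_M\cE .
\]
Proposition \ref{lin}(ii) and Gronwall's lemma bound $\ell(v)$, and hence $K$. Then (iii) is a linear integral inequality for $(\cE^*)^2$, and Gronwall's lemma gives the result.
\end{proof}

\section{Uniqueness}\label{S9}

We compare two solutions $(v,h)$ and $(\tilde v,\tilde h)$. We write $\delta v=v-\tilde v$, and similarly for other quantities. Geometric objects without a tilde belong to the first solution. Decompose
\[
\delta v=U+\Gamma,\qquad\nabla^\Phi\cdot U=0,\qquad\Gamma=\nabla^\Phi\vartheta,\quad\vartheta|_\Sigma=0 .
\]
This decomposition is orthogonal in $L^2(J\,dx)$. In the nonlinear case, $\eta$ stands for $h$.

\begin{proposition}\label{diff}
Assume that $\cE+\cB\le R'$ on $[0,T]$ for both solutions. Then $\|\Gamma\|_{H^1}+|\Gamma|_1\le C|\delta\eta|_1$, and the following hold with constants depending on $m,g,M,R',T$.

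\emph{(a)} Let both solve \eqref{NS}, with viscosities $0\le\tilde\eps\le\eps\le1$. Put $\fe=\|\delta v\|+|\delta h|_1$. Then
\[
\sup_{[0,T]}\fe^2\le C\big(\fe(0)^2+\eps-\tilde\eps\big).
\]
If $\tilde\eps=0$, the term $\eps-\tilde\eps$ may be replaced by $\eps^{3/2}\|\tilde v\|^2_{L^2_tH^2}$.

\emph{(b)} Let both solve \eqref{L}, with the same $\eps>0$. There is a quantity $Y$, equivalent to $\|U\|^2+|\delta h|_1^2$, such that
\[
Y'+c\eps\|U\|_{H^1}^2\le C_\eps\big(Y+\|\delta b\|^2+|\delta V|_0^2+|\delta\eta|_1^2\big)+C\big(Y^{1/2}+|\delta\eta|_1\big)\big(\|\delta F\|+|\delta f_0|_1\big)+C_\eps\,\iota,
\]
where $\iota=0$ if $\delta f_0=0$, and in general $\int_0^T\iota\,dt\le\|\delta f_0\|_{L^1_tH^1}$.
\end{proposition}

\begin{proof}
\textbf{1) The gradient part.} From \eqref{Phi},
\begin{equation}\label{dA}
\|\delta A\|_{1/2}+\sup_z|\delta A(\cdot,z)|_0+\|\nabla\delta A\|_{-1/2}\ls|\delta\eta|_1 .
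\end{equation}
The same holds for $\delta P$ and $\delta J$. Split $G\nabla\tilde v=T_{\nabla\tilde v}G+(\nabla\tilde v-T_{\nabla\tilde v})G$. Since $\|\nabla\tilde v\|_\infty+\|\nabla\tilde v\|_2\ls1$, Proposition \ref{para}(c) gives
\begin{equation}\label{half}
\|G\,\nabla\tilde v\|_{1/2}\ls\|G\|_{1/2}+\sup_z|G(\cdot,z)|_0 .
\end{equation}
We have $\nabla\cdot(E\nabla\vartheta)=-\nabla\cdot(\delta P\,\tilde v)=-\delta P_{ki}\p_k\tilde v_i$. Lemma \ref{ell} with $s=\frac32$ and \eqref{aniso} give the bound on $\Gamma$.

\textbf{2) The interior estimate.} Subtract the momentum equations and test with $JU$. The integral $\int J|U|^2$ is the minimum of $\int J|\delta v-A^{-T}\nabla\vartheta|^2$ over $\vartheta$ vanishing on $\Sigma$. Differentiating this minimum gives
\[
\Big|\int_SJ\p_t\delta v\cdot U-\frac12\frac d{dt}\int_SJ|U|^2\Big|\ls\|U\|\big(\|U\|+\|\Gamma\|\big).
\]
The terms $b\cdot\nabla\delta v$, $\delta b\cdot\nabla\tilde v$ and $\delta(A^{-T})\nabla\tilde q$ contribute at most $C\|U\|(\|U\|+\|\delta b\|+|\delta\eta|_1)$. For the last of these we use Proposition \ref{press}.

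Write $q|_\Sigma=\pi+\varphi$, where $\pi=\cL h+r$. The term $\nabla^\Phi\delta q$ gives $\la\delta\pi+\delta\varphi,U\cdot N\ra_\Sigma$. Integrate the two viscous terms by parts; the second one is tested against $UJ/\tilde J$. Their boundary terms cancel the part containing $\delta\varphi$, up to
\[
\Big|\int_\Sigma\tilde\varphi\,\big(N-\tilde NJ/\tilde J\big)\cdot U\Big|\ls\tilde\eps\,|\delta\eta|_1\|U\|_{H^1}.
\]
In the interior, the second viscous term becomes $2\tilde\eps\int S^{\tilde\Phi}\tilde v\,\tilde P^T:\nabla(UJ/\tilde J)$. It differs from $2\tilde\eps\int JS^\Phi\tilde v:S^\Phi U$ by at most $C\tilde\eps|\delta\eta|_1\|U\|_{H^1}$. For the part containing $\nabla\delta J$, this follows from \eqref{dA} and from \eqref{half} with $G=U$. Now write $v=\tilde v+U+\Gamma$ in the first viscous term. By \eqref{korn} and Young's inequality,
\begin{equation}\label{de}
\frac12\frac d{dt}\int_SJ|U|^2+c\eps\|U\|_{H^1}^2+\la\delta\pi,U\cdot N\ra_\Sigma\le C\big(\|U\|^2+\|\delta b\|^2+|\delta\eta|_1^2+\|\delta F\|\|U\|\big)+|\mathcal X|,
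\end{equation}
where $\mathcal X=2(\eps-\tilde\eps)\int JS^\Phi\tilde v:S^\Phi U$.

\textbf{3) Proof of (a).} Here
\[
\p_t\delta h+\tilde v_y\cdot\nabla\delta h=U\cdot N+\Gamma\cdot N,\qquad\delta\pi=g\,\delta h+\nabla_y^*(\mathcal A\nabla\delta h),
\]
where $\tilde v_y=(\tilde v_1,\tilde v_2)$ and $\mathcal A=\int_0^1\sF'(\nabla\tilde h+\sigma\nabla\delta h)d\sigma$. The matrix $\mathcal A$ is symmetric, uniformly positive, and Lipschitz in $(t,y)$. Let
\[
Y=\int_SJ|U|^2+\int_\Sigma\mathcal A\nabla\delta h\cdot\nabla\delta h+|\delta h|_0^2,
\]
which is equivalent to $\fe^2$. Since $U$ is divergence free, $|U\cdot N|_{-1/2}\ls\|U\|$. Hence $|\p_t\delta h|_{-1/2}\ls\fe$, and Proposition \ref{geom} gives $\|\delta b\|\ls\fe$. Using also $|\Gamma\cdot N|_1\ls\fe$, we find that $\la\delta\pi,U\cdot N\ra_\Sigma$ equals $\frac12\frac d{dt}\int\mathcal A\nabla\delta h\cdot\nabla\delta h$ up to an error $CY$. Thus
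\[
Y'+c\eps\|U\|^2_{H^1}\le CY+2|\mathcal X| .
\]
In general $|\mathcal X|\ls(\eps-\tilde\eps)\|U\|_{H^1}$, and the first estimate follows. If $\tilde\eps=0$ and $\tilde v\in H^2$, we integrate by parts in $\mathcal X$. The trace inequality and Young's inequality give
\[
2|\mathcal X|\le C\eps\|\tilde v\|_{H^2}\|U\|^{1/2}\|U\|_{H^1}^{1/2}\le c\eps\|U\|_{H^1}^2+\|U\|^2+C\eps^{3/2}\|\tilde v\|_{H^2}^2 .
\]
Gronwall's lemma gives the second estimate.

\textbf{4) Proof of (b).} Now $\mathcal X=0$, and
\[
\delta\pi=\cL\delta h+r_1,\qquad\p_t\delta h+T_V\cdot\nabla\delta h=U\cdot N+r_2+\delta f_0,
\]
where
\[
r_1=(\cL-\tilde\cL)\tilde h+\delta r,\qquad r_2=\Gamma\cdot N+(T_N-N)\cdot\delta v+T_{\delta N}\cdot\tilde v-T_{\delta V}\cdot\nabla\tilde h+\delta f .
\]
The derivative of $\sF(\nabla\eta)-T_{\sF'}\nabla\eta$ in the direction $\delta\eta$ is $(\sF'-T_{\sF'})\nabla\delta\eta-T_{\sF''\nabla\delta\eta}\nabla\eta$. The second inequality of Proposition \ref{para}(c) therefore gives
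\[
|r_1|_0+|r_2|_1\ls|\delta\eta|_1+|\delta V|_0+\|U\|_{H^1}.
\]
Take $Y=\int J|U|^2+\la\cL\delta h,\delta h\ra_\Sigma+C|\delta h|_0^2$, with $C$ large. Test the equation for $\delta h$ with $(\Sym\cL+C)\delta h$ and add \eqref{de}. The terms $\la\cL\delta h,U\cdot N\ra_\Sigma$ cancel, up to $\cL-\cL^*=O(0)$. All terms containing $\|U\|_{H^1}$ are absorbed by the dissipation. This proves (b), in fact with $\iota=0$.
\end{proof}

Part (a), with $\eps=\tilde\eps$, proves the uniqueness in Theorem \ref{T1} for every $\eps\in[0,1]$.

\section{Inviscid limit}

\subsection{Existence for $\eps=0$}
By Proposition \ref{diff}(a), the solutions constructed in Section \ref{S8} form a Cauchy family in $C([0,T];L^2\times H^1)$ as $\eps\to0$. By \eqref{main} and Proposition \ref{press}, $\eps\Delta^\Phi v^\eps$ and $\varphi^\eps$ tend to zero, and $\nabla q^\eps$ is bounded. The limit solves \eqref{NS} with $\eps=0$ and satisfies \eqref{main}. This completes the proof of Theorem \ref{T1}.

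\subsection{Proof of Theorem \ref{T2}}
Let $K_1=1+\sup_{[0,T]}(\|v\|_{2,\infty}+\|v\|_{m-1/4})$. Let $T_\eps$ be the supremum of the times $T'\le T$ such that $(v^\eps,h^\eps)$ exists on $[0,T']$ and satisfies there
\begin{equation}\label{boot}
|h^\eps|_{m+3/4}\le M-1,\qquad\|v^\eps\|_{2,\infty}+\|v^\eps\|_{m-1/4}\le K_1 .
\end{equation}
By \eqref{W2} and interpolation, these norms are continuous in time. For small $\eps$ the inequalities are strict at $t=0$, so $T_\eps>0$.

Proposition \ref{cont} gives \eqref{main} on $[0,T_\eps)$, with $C$ independent of $\eps$. Proposition \ref{diff}(a) then gives $\fe_\eps\le C(\fe_\eps(0)+\eps^{1/2})$ on this interval. By interpolation,
\[
\|v^\eps-v\|_{2,\infty}+\|v^\eps-v\|_{m-1/4}+|h^\eps-h|_s\longrightarrow0\qquad(s<m+1),
\]
uniformly on $[0,T_\eps)$. So for small $\eps$, \eqref{boot} holds with a margin of $\frac12$. Theorem \ref{T1} continues the solution by a fixed time from any instant before $T_\eps$. Hence $T_\eps=T$, and the solution exists on $[0,T]$.

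It remains to show that $v\in L^\infty_tH^2$ when $v(0)\in H^2$. The Euler vorticity satisfies
\[
D_t\omega=\sum_{i=1,2}(\omega\cdot\tau^i)\p_iv+(\omega\cdot\nu)\p_zv,\qquad\omega\cdot\nu=c_0\nabla_yv,\qquad\p_zv=c_0\omega+c_0\nabla_yv .
\]
This has the form $D_t\omega=B_1\omega+B_2$, with $B_1,B_2$ bounded in the algebra $L^\infty\cap H^1(S)$. The flow of $b$ is bi-Lipschitz and preserves $S$, so it preserves this algebra. Solving the linear equation along the flow gives $\omega\in L^\infty_tH^1$, and so $v\in L^\infty_tH^2$. The rate $\eps^{3/4}$ now follows from Proposition \ref{diff}(a).\qed

\subsection{Proof of Theorem \ref{T3}}
We use the notation of Section \ref{S9}: $(v,h)$ is the viscous solution and $(\tilde v,\tilde h)$ is the Euler solution. By hypothesis there is $\phi\in C_c^\infty((0,T)\times\R^2;\R^2)$ such that
\[
\gamma_0:=\int_0^T\!\!\int_\Sigma(S^{\tilde\Phi}\tilde v\,\tilde\nn)\cdot\big(\phi_1\p_1\tilde\Phi+\phi_2\p_2\tilde\Phi\big)\ne0 .
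\]
Take $\beta\in C_c^\infty(\R)$ with $\beta(x)=x$ near $0$, and put
\[
\Upsilon=P^{-1}\Big(\phi\,\beta'(z/\sqrt\eps),\ -\sqrt\eps\,(\nabla_y\cdot\phi)\,\beta(z/\sqrt\eps)\Big).
\]
Then $\nabla^\Phi\cdot\Upsilon=0$. On $\Sigma$ we have $\Upsilon=j^{-1}(\phi_1\p_1\Phi+\phi_2\p_2\Phi)$, so $\Upsilon\cdot N=0$, and $\nabla\Upsilon$ is bounded there uniformly in $\eps$. Since $|b_3|\ls|z|$,
\[
\|\Upsilon\|+\|D_t\Upsilon\|+\eps\|\Upsilon\|_{H^2}\ls\eps^{1/4}.
\]
Test the difference of the momentum equations with $J\Upsilon$. The term $\nabla^\Phi\delta q$ and the viscous boundary term drop out, and we get
\[
\int_0^T\!\!\int_SJ\big(D_t\delta v+\delta b\cdot\nabla\tilde v+\delta(A^{-T})\nabla\tilde q\big)\cdot\Upsilon=-2\eps\int_0^T\!\!\int_SJ\big(S^\Phi\delta v+S^\Phi\tilde v\big):S^\Phi\Upsilon .
\]
After moving $D_t$ onto $\Upsilon$, the left side is at most $C\eps^{1/4}\|\fe_\eps\|_{L^2(0,T)}$ in absolute value.

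In the term with $S^\Phi\delta v$ we move the derivative onto $\Upsilon$. The interior part has the same bound. The boundary part is at most $C\eps\sup_t|\delta v|_0$, which is $o(\eps)$ by the trace inequality. In the term with $S^\Phi\tilde v$ we move the derivative onto $\tilde v$. The interior part is at most $C\eps^{5/4}$. Since $\nabla h\to\nabla\tilde h$ uniformly, the boundary part is $-2\eps(\gamma_0+o(1))$. Therefore
\[
2|\gamma_0|\,\eps\le C\eps^{1/4}\|\fe_\eps\|_{L^2(0,T)}+o(\eps),
\]
which proves the theorem.\qed

\end{document}
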